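# Good sets of traces: sublattices and covering radii

Claude

*Autonomous unpublished manuscript*

**Abstract** Bezuglyi and Handelman proved that a trace on a simple dimension group is good exactly when its kernel is dense among the affine functions vanishing at it. We extend this to every trace on every dimension group with order unit, and to every compact convex set of faithful traces. No simplicity or divisibility is assumed. Density is replaced by a bound on the covering radii of the kernel in order ideals. Together with two other necessary conditions, radii below $3/2$ force goodness, and goodness forces radii at most $1$. Both constants are optimal, and faithfulness cannot be dropped for sets.

The good subsets of a Choquet simplex are shown to be those whose cone is the positive cone of a vector sublattice. It follows that the description of good subsets conjectured by Bezuglyi and Handelman fails in every infinite-dimensional simplex.

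## Introduction

Akin [Ak] calls a full non-atomic probability measure $\mu$ on a Cantor set *good* if, for clopen $A,B$ with $\mu(A)<\mu(B)$, some clopen subset of $B$ has measure $\mu(A)$. Bezuglyi and Handelman [BH] carried this notion over to traces, and sets of traces, on dimension groups.

Throughout, $(G,u)$ is a dimension group with order unit, $K=S(G,u)$ is its simplex of normalized traces, and $g\mapsto\hat g$ is its representation in $\operatorname{Aff}K$. The symbol $\ll$ denotes strict pointwise inequality. We let $Z$ be a nonempty compact convex subset of $K$, and put
$$H=\ker Z=\bigcap_{\tau\in Z}\ker\tau,\qquad Z^{\vdash}=\{h\in\operatorname{Aff}K : h|Z=0\}.$$
The set $Z$ is *good* if, whenever $a\in G$ and $b\in G^+$ satisfy $0\ll\hat a\ll\hat b$ on $Z$, the coset $a+H$ meets the interval $[0,b]$. It is *order unit good* if this holds when $b$ is an order unit. Setting $a=-p$ and $b=q-p$ gives an equivalent form of goodness:
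$$p\le q\ \text{ and }\ \hat p\ll0\ll\hat q\text{ on }Z\quad\Longrightarrow\quad p\le g\le q\ \text{ for some }g\in H.\tag{1}$$
For an arbitrary set of traces the strict inequalities are required to hold uniformly, so only its closed convex hull matters. A trace $\tau$ is good if $\{\tau\}$ is good, and *faithful* if it kills no nonzero positive element.

Call $G$ *approximately divisible* if $\hat G$ is dense in $\operatorname{Aff}K$. Every noncyclic simple dimension group has this property. The main theorem of [BH] (Proposition 1.7 and Corollary 1.8 there) says that, for such groups, $\tau$ is order unit good if and only if $\ker\tau$ has dense image in $\{\tau\}^\vdash$. Handelman [H, Proposition 1.1] reduced goodness of a faithful trace to a condition on value groups and order unit goodness on order ideals. This gives a density criterion when all order ideals with order unit are approximately divisible. It leaves out groups with discrete traces, including Akin's original case $C(X,\mathbb Z)$.

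For sets of traces on simple groups, [BH, Lemma 7.10] reduces the problem to identifying the good subsets of a Choquet simplex. A description of these is conjectured in [BH, section 7], and is proved in finite dimensions in [H, Appendix B]. Handelman and Roy [HR] treat the sets associated to refinable traces, again in finite dimensions. On a Cantor set, Ibarlucía and Melleray [IM, M] showed that the analogue of Akin's condition characterizes the simplices of invariant measures of minimal homeomorphisms; see also Glasner [Gl].

We remove the simplicity and divisibility hypotheses, and treat sets of any dimension. Theorem 4.1 says that a compact convex set $Z$ of faithful traces is good if and only if three conditions hold:

- the cone over $Z$ is the positive cone of a vector sublattice;
- every nonzero order ideal maps onto $G/H$;
- on every order ideal with an order unit, each affine function vanishing on $Z$ is at distance at most $1$ from the kernel.

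For a single trace, faithfulness is not needed (Corollary 4.6). In Akin's setting, a full measure is good if and only if every continuous real function of integral zero is at uniform distance less than $1$ from an integer-valued one (Corollary 4.7).

Section 1 settles the simple case for all sets, and section 2 settles the conjecture. Sections 3 and 4 prove the main theorem. Section 5 shows that its constants and its one hypothesis are sharp. For sets containing non-faithful traces the conditions remain necessary, but they are not sufficient, and we do not characterize goodness in that generality.

Section 1 adapts the classical duality between interval preserving operators and lattice homomorphisms [MN, section 1.4]. The use of order ideals follows [BH, section 4] and [H]. The passage from halves to arbitrary fractions in section 4 is in the spirit of the bound on linear discrepancy in [LSV].

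We use the following standard facts [G, Al, EHS].

**(F1)** If $\hat g\gg0$ on $K$, then $g$ is an order unit. The functions $\hat g/m$, with $g\in G$ and $m\ge1$, are dense in $\operatorname{Aff}K$.

**(F2)** The real span of $K$ is the Banach dual of $\operatorname{Aff}K$. With positive cone $\mathbb R^+K$, it is a Banach lattice, and
$$\varphi^+(x)=\sup\varphi([0,x])\qquad(x\in G^+).$$
The same formula holds for nonnegative $x\in\operatorname{Aff}K$, with the pointwise order interval. For any compact convex $Z$, each bounded functional on $\operatorname{Aff}Z$ has the form $f\mapsto sf(\sigma)-tf(\tau)$ with $s,t\ge0$ and $\sigma,\tau\in Z$.

**(F3)** A dimension group is a direct limit of simplicial groups. So, given finitely many elements and finitely many inequalities between their integer combinations, there is a positive homomorphism from some $\mathbb Z^k$ under which the elements have preimages satisfying the same inequalities. We call this *pulling back*, and denote coordinates of the preimages by subscripts.

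## 1 Once upon a time in the dual

Put $C=\mathbb R^+Z$. We call $Z$ a *lattice subsimplex* of $K$ if
$$(\sigma-\tau)^+\in C\qquad\text{for all }\sigma,\tau\in C.$$
Equivalently, the span of $Z$ is a vector sublattice of the span of $K$, and its positive cone is $C$. Singletons and closed faces are examples. So is the set of invariant measures of a homeomorphism of a compact space, inside the simplex of all probability measures.

**LEMMA 1.1** *Suppose that $Z$ is order unit good. If $\varphi$ lies in the span of $K$ and kills $H$, then $\varphi^+\in C$. In particular, $Z$ is a lattice subsimplex, and it consists of all the normalized traces that kill $H$.*

*Proof.* Since $Z$ is compact, $C$ is a weak\* closed convex cone. If $\varphi^+\notin C$, some $f\in\operatorname{Aff}K$ satisfies $f\le0$ on $Z$ and $\varphi^+(f)>0$. Subtracting a small constant and using (F1), we obtain $g\in G$ with $\hat g\ll0$ on $Z$ and $\varphi^+(g)>0$.

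Write $g=x-y$ with $x,y$ order units. By (F2), some $a_0\in[0,x]$ has $\varphi(a_0)>\varphi^+(y)$. Also $\hat a_0\ll\hat y$ on $Z$. For large $N$, the elements $a=Na_0+u$ and $b=Ny$ therefore satisfy $0\ll\hat a\ll\hat b$ on $Z$ and $\varphi(a)>\varphi^+(b)$. Order unit goodness gives $c\in[0,b]$ with $\varphi(c)=\varphi(a)$, contrary to (F2). •

**LEMMA 1.2** *Let $Z$ be a lattice subsimplex of a Choquet simplex $K$, and let $b\in\operatorname{Aff}K$ satisfy $b\gg0$. Every $f\in\operatorname{Aff}Z$ with $0\ll f\ll b|Z$ extends to some $F\in\operatorname{Aff}K$ with $0\ll F\ll b$.*

*Proof.* We first show that if $b\ge0$ and $0\le f\le b|Z$, then $f$ is in the closure of
$$D=\{c|Z: c\in\operatorname{Aff}K,\ 0\le c\le b\}.$$
Otherwise, separation and (F2) give $\varphi=s\sigma-t\tau$, with $s,t\ge0$ and $\sigma,\tau\in Z$, such that
$$sf(\sigma)-tf(\tau)>\sup_{0\le c\le b}\varphi(c)=\varphi^+(b).$$
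Extend $f$ homogeneously to an additive function on $C$. Both $\varphi^+$ and $\varphi^-$ lie in $C$, and $s\sigma+\varphi^-=t\tau+\varphi^+$. So the left side equals $f(\varphi^+)-f(\varphi^-)$, which is at most $\varphi^+(b)$. This is a contradiction.

Take $b=2$ and translate by $1$. We see that restrictions of the unit ball of $\operatorname{Aff}K$ are dense in the unit ball of $\operatorname{Aff}Z$. Summing a geometric series of corrections, every $f\in\operatorname{Aff}Z$ has an extension of norm at most $2\|f\|$.

Now let $f,b$ be as in the statement. Choose $\eta>0$ with $b\ge2\eta$ on $K$ and $\eta\le f\le b-\eta$ on $Z$. There is $c_0\in\operatorname{Aff}K$ with $0\le c_0\le b-2\eta$ and $\|f-\eta-c_0|Z\|<\eta/2$. Extend this error to $c_1$ with $\|c_1\|<\eta$, and put $F=\eta+c_0+c_1$. •

Any Choquet simplex $K$ is the trace space of the simple dimension group $\operatorname{Aff}K$ with the strict ordering. As in [BH], a *good subset of $K$* is one that is good for this group.

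**THEOREM 1.3** *(a) If $G$ is approximately divisible, then $Z$ is order unit good if and only if $Z$ is a lattice subsimplex and $H$ has dense image in $Z^\vdash$. For simple $G$, these two conditions characterize goodness.*

*(b) A nonempty compact convex subset of a Choquet simplex is good if and only if it is a lattice subsimplex.*

*Remark* The density condition is that of [BH, Lemmas 7.8 and 7.10]. What is new is the identification of the geometric condition.

*Proof.* (a) Suppose that $Z$ is order unit good. It is a lattice subsimplex by Lemma 1.1. Given $h\in Z^\vdash$ and $\epsilon>0$, choose $p,q\in G$ with
$$h-\epsilon\ll\hat p\ll h\ll\hat q\ll h+\epsilon.$$
Since $q-p$ is an order unit, (1) applies. It gives $g\in H$ with $\|\hat g-h\|<\epsilon$.

Conversely, let $b$ be an order unit, and let $0\ll\hat a\ll\hat b$ on $Z$. By Lemma 1.2, extend $\hat a|Z$ to $F$ with $0\ll F\ll\hat b$. If $g\in H$ approximates $F-\hat a\in Z^\vdash$ closely enough, then $c=a+g$ satisfies $0\ll\hat c\ll\hat b$. Hence $c\in[0,b]$.

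In a simple group, goodness and order unit goodness coincide. For the cyclic simple group all the conditions hold trivially.

(b) For $G=\operatorname{Aff}K$ we have $H=Z^\vdash$. •

Traces $\sigma,\tau$ are *disjoint* if $\sigma\wedge\tau=0$. For measures, this is mutual singularity.

**COROLLARY 1.4** *Distinct extreme points of a good subset $Z$ of $K$ are disjoint. Conversely, if $Z$ is metrizable and has countably many extreme points, pairwise disjoint, then $Z$ is a good subset of $K$.*

*Proof.* Let $\sigma\ne\tau$ be extreme in a lattice subsimplex. Both terms of $\sigma=\sigma\wedge\tau+(\sigma-\tau)^+$ lie in $C$, so $\sigma\wedge\tau$ is a multiple of $\sigma$. It is likewise a multiple of $\tau$, hence zero.

For the converse, let $z_n$ be the extreme points. By Choquet's theorem, any $\sigma,\tau\in C$ can be written as $\sum s_nz_n$ and $\sum t_nz_n$ with nonnegative summable coefficients. Disjointness and norm continuity of the lattice operations give $(\sigma-\tau)^+=\sum(s_n-t_n)^+z_n\in C$. •

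## 2 A conjecture bites the dust

If $W$ and $W'$ are good subsets of disjoint closed faces of $K$, the convex hull of $W\cup W'$ is called their *coproduct*. The *building blocks* are the closed faces and the singletons.

Let $Z=K\cap\mathcal L$ with $\mathcal L$ a closed flat. The conjecture of [BH, section 7] asserts that $Z$ is good if and only if it is the closure of an increasing union of sets $Z_i=K\cap\mathcal L_i$, obtained by adjoining one building block at a time by coproducts.

In a finite-dimensional simplex, pairwise disjoint points are finite in number and lie in pairwise disjoint faces. So Corollary 1.4 recovers Handelman's result [H] that the conjecture holds there. It holds in no other simplex.

**THEOREM 2.1** *Every infinite-dimensional Choquet simplex $K$ contains a good line segment, of the form $K\cap\mathcal L$, that cannot be obtained as in the conjecture.*

*Proof.* Choose distinct extreme points $x_1,x_2,\dots$ of $K$, and let $x$ be a cluster point of the sequence. The $x_n$ are pairwise disjoint, and $x\wedge x_n$ is a multiple of $x_n$.

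If $x\wedge x_n=0$ for all $n$, put $k=0$ and $\nu=x$. Otherwise choose $k$ with $x\wedge x_k\ne0$, and put $\nu=x_k$. In both cases $\nu$ is disjoint from
$$\mu=\sum_{n>k}2^{k-n}x_n.$$
A face containing a point $\sigma$ contains every $\rho\in K$ such that $s\rho\le\sigma$ for some $s>0$. So a closed face containing $\mu$ contains the $x_n$ with $n>k$, hence $x$, hence $\nu$.

The segment $Z=[\mu,\nu]$ is good by Corollary 1.4, and has the form $K\cap\mathcal L$ by Lemma 1.1. Any subset $K\cap\mathcal L_i$ of $Z$ with two points equals $Z$. Thus, if $Z$ were obtained as conjectured, it would itself be a building block or a coproduct of two nonempty sets.

It is not a building block, because every face containing $\mu$ is infinite-dimensional. Suppose that it is the coproduct of $W\subseteq F$ and $W'\subseteq F'$, where $F,F'$ are disjoint closed faces. The endpoint $\mu$ lies in one of the two sets, say $W$. Then $\nu\in F$, so $W'\subseteq Z\subseteq F$, a contradiction. •

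The other implication of the conjecture also fails. The same example shows that countability is needed in Corollary 1.4.

**EXAMPLE 1** *A simplex $Z=K\cap\mathcal L$, obtained as in the conjecture and having pairwise disjoint extreme points, that is not good.*

Let $X$ be the disjoint union of two copies of $[0,1]$ and a point. Write measures on $X$ as triples $(\alpha,\beta,s)$, and let $K$ consist of the probability measures. Fix a non-atomic probability measure $\lambda$ on $[0,1]$ with nowhere dense support, and put
$$Z=\{(\alpha,\beta,s)\in K:\alpha=\beta+s\lambda\}.$$
Projection to $(\beta,s)$ shows that $Z$ is a Bauer simplex. Its extreme points are $z_*=\frac12(\lambda,0,1)$ and the points $z_y=\frac12(\delta_y,\delta_y,0)$ for $y\in[0,1]$. They are pairwise disjoint.

Choose a dense sequence of distinct points $y_n$ outside the support of $\lambda$. The measures $z_*,z_{y_1},\dots,z_{y_n}$ have disjoint closed supports, so their convex hulls $Z_n$ are successive coproducts. Each $Z_n$ has the form $K\cap\mathcal L_n$, by Corollary 1.4 and Lemma 1.1, and their union is dense in $Z$.

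However, the positive part of $(\lambda,\lambda,0)-(\lambda,0,1)$ is $(0,\lambda,0)$, which is not in the span of $Z$. By Theorem 1.3, $Z$ is not good. •

## 3 The round-up

From now on, no divisibility is assumed. For nonzero $b\in G^+$, let $I_b$ be the order ideal generated by $b$. It is a dimension group with order unit $b$. Put $K_b=S(I_b,b)$, and for $x\in I_b$ let $x^b\in\operatorname{Aff}K_b$ be its representing function.

Call $b$ *full* if $\hat b\gg0$ on $Z$. If $Z$ consists of faithful traces, every nonzero positive element is full. For full $b$ and $\tau\in Z$, put
$$\tau_b=\frac{\tau|I_b}{\tau(b)},\qquad Z_b=\{\tau_b:\tau\in Z\}\subseteq K_b.$$
For $F\in\operatorname{Aff}K_b$, write $\tau(F)=\tau(b)F(\tau_b)$, so that $\tau(x^b)=\tau(x)$. The *covering radius* of the kernel at $b$ is
$$r(b)=\sup_{h\in Z_b^\vdash}\ \inf_{g\in H\cap I_b}\|h-g^b\|\ \in[0,\infty],$$
where the norm is that of $\operatorname{Aff}K_b$. The density condition of [BH] is $r(u)=0$.

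**LEMMA 3.1** *Let $b\in G^+$ be nonzero, $F\in\operatorname{Aff}K_b$, and $\epsilon>0$. There is $p\in I_b$ with $F-1-\epsilon\ll p^b\ll F$. If $F\gg0$, we can take $p\ge0$.*

*Proof.* By (F1), choose $z\in I_b$ and $m\ge1$ with $F-\epsilon\ll z^b/m\ll F$. If $F\gg0$, we can also arrange $z\ge0$. Choose $N$ with $-Nb\le z\le Nb$, and pull back, within $I_b$, the inequalities on $z$ and $b$.

Let $p$ be the image of the vector with coordinates $\lfloor z_i/m\rfloor$. Since $z_i=0$ whenever $b_i=0$, we have $z-mb\le mp\le z$. This gives the assertion. •

**LEMMA 3.2** *Let $Z$ be a lattice subsimplex and let $b$ be full. Then $Z_b$ is a lattice subsimplex of $K_b$. If $f\in\operatorname{Aff}Z$ and $\alpha\hat b\ll f\ll\beta\hat b$ on $Z$ for real $\alpha,\beta$, then there is $F\in\operatorname{Aff}K_b$ with $\alpha\ll F\ll\beta$ and $\tau(F)=f(\tau)$ for all $\tau\in Z$.*

*Proof.* Let $R$ denote restriction of functionals to $I_b$. For $x\in I_b^+$ the interval $[0,x]$ lies in $I_b$, so (F2) gives $(R\varphi)^+=R(\varphi^+)$. Therefore the compact base $Z_b$ of the cone $R(C)$ is a lattice subsimplex.

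If $\varphi\in C-C$ and $R\varphi=0$, then $\varphi^\pm(b)=0$. Since $\varphi^\pm\in C$ and $b$ is full, $\varphi=0$. Thus $R$ is injective on $C$, and $\tau\mapsto\tau_b$ is a homeomorphism of $Z$ onto $Z_b$.

Extend $f$ homogeneously to $C$. Then $f\circ R^{-1}$ restricts to the continuous affine function $\tau_b\mapsto f(\tau)/\tau(b)$ on $Z_b$, whose values lie in $(\alpha,\beta)$. Subtract $\alpha$ and apply Lemma 1.2. •

**PROPOSITION 3.3** *If $Z$ is good and $b$ is full, then $I_b+H=G$ and $r(b)\le1$.*

*Proof.* An order unit $a$ of $G$ satisfies $0\ll\hat a\ll N\hat b$ on $Z$ for some $N$, so $a\in[0,Nb]+H$. Order units generate $G$, and hence $I_b+H=G$.

Let $h\in Z_b^\vdash$ and $\epsilon>0$. Lemma 3.1, applied to $h$ and to $-h$, gives $p,q\in I_b$ with
$$h-1-\epsilon\ll p^b\ll h\ll q^b\ll h+1+\epsilon.$$
Then $p\le q$ by (F1), and $\hat p\ll0\ll\hat q$ on $Z$. The element $g$ supplied by (1) lies in $H\cap I_b$ and satisfies $\|h-g^b\|<1+\epsilon$. •

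## 4 High noon

**THEOREM 4.1** *Let $(G,u)$ be any dimension group with order unit. Let $Z$ be a nonempty compact convex set of faithful normalized traces, with kernel $H$. The following are equivalent.*

*(i) $Z$ is good.*

*(ii) $Z$ is a lattice subsimplex, and every nonzero $b\in G^+$ satisfies $I_b+H=G$ and $r(b)\le1$.*

*(iii) $Z$ is a lattice subsimplex, and every nonzero element of $G^+$ is a sum of nonzero elements $e\in G^+$ satisfying $I_e+H=G$ and $r(e)<3/2$.*

*Remark* By (iii), it is enough to test the elements given by the vertices of a Bratteli diagram for $G$. If $G$ is simple and noncyclic, there are order units $b$ with $\hat b\le\epsilon$, and $r(b)\le1$ then gives $r(u)\le\epsilon$. So for simple groups (ii) reduces to the criterion of Theorem 1.3, and for a singleton it is the criterion of [BH].

Lemma 1.1 and Proposition 3.3 give (i) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (iii) is trivial. For the remaining implication, call the elements $e$ in (iii) *admissible*. An *atom* is a minimal nonzero element of $G^+$.

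In Lemmas 4.2–4.5 we assume (iii), and we assume that $G$ has no atoms. The plan is to realize a prescribed value approximately, and then to absorb the error in a small admissible element.

**LEMMA 4.2** *(a) For nonzero $b\in G^+$ and $\epsilon>0$, there is a nonzero $d\in[0,b]$ with $\hat d\ll\epsilon$ on $Z$.*

*(b) Every strictly positive $f\in\operatorname{Aff}Z$ is a uniform limit of functions $\hat a|Z$ with $a\in G$.*

*Proof.* Let $x\in G^+$ be nonzero and let $f\gg0$ in $\operatorname{Aff}Z$. Lemma 3.2, with $\alpha=0$ and $\beta$ large, followed by Lemma 3.1, gives
$$p\in I_x^+\quad\text{with}\quad f-2\hat x\ll\hat p\ll f\ \text{ on }Z.\tag{2}$$

(a) Fix $\tau\in Z$. Since there are no atoms, repeated splitting produces a nonzero $x\in[0,b]$ with $\tau(x)<\epsilon/2$. Apply (2) with $f=\epsilon$. Then $\tau(p)>0$, so $p\neq0$. By Riesz decomposition, $p$ is a sum of elements of $[0,x]$. Let $d$ be a nonzero summand.

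(b) Apply (2) with $\hat x$ uniformly small on $Z$, as (a) allows. •

**LEMMA 4.3** *Let $e$ be admissible, and choose $0<\theta\le1/4$ with $r(e)+\theta<3/2$. Suppose that $a\in G$ satisfies $|\hat a-\hat e/2|\ll\theta\hat e$ on $Z$. Then there are $c\in a+H$, $w\in G^+$, and decompositions $e=e'+e''$ and $c=c'+c''$ such that*
$$0\le c'\le e',\qquad -e''\le c''\le2e'',\qquad 2w\le e''\le3w.\tag{3}$$
*In particular, $-e\le c\le2e$.*

*Proof.* Since $I_e+H=G$, we may assume that $a\in I_e$. Lemma 3.2 gives $F\in\operatorname{Aff}K_e$ with $\|F-\frac12\|<\theta$ and $F-a^e\in Z_e^\vdash$. Choose $g\in H\cap I_e$ with $\|F-a^e-g^e\|<\frac32-\theta$, and put $c=a+g$.

Then $-1\ll c^e\ll2$, so $e+c$ and $2e-c$ are order units of $I_e$. Hence, for some $N$,
$$0\le e,\qquad e\le N(e+c),\qquad e\le N(2e-c).$$
Pull these inequalities back. In every coordinate $-e_i\le c_i\le2e_i$, and both inequalities are strict if $e_i>0$. In particular $0\le c_i\le e_i$ whenever $e_i\le1$.

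Let $e',c'$ be the images of the parts of the two vectors on the coordinates where $e_i\le1$. Let $e'',c''$ be the images of the remaining parts, and let $w$ be the image of $(\lfloor e_i/2\rfloor)_i$. Since $2\lfloor n/2\rfloor\le n\le3\lfloor n/2\rfloor$ for $n\ge2$, we obtain (3). •

**LEMMA 4.4** *There is $0<\kappa<1/2$ such that, for every nonzero $b\in G^+$, some $x\in[0,b]$ satisfies $\hat b/2\ll\hat x\le(1-\kappa)\hat b$ on $Z$.*

*Proof.* Let $e$ be admissible. By Lemma 4.2(b), there is an $a$ to which Lemma 4.3 applies. In the notation of that lemma, put $y=c'+w$. Then $y\ge0$ and $e-y\ge(e'-c')+w\ge0$. Moreover, (3) gives
$$c\le c'+6w\le6y,\qquad e-c\le(e'-c')+6w\le6(e-y).$$
On $Z$, both $\hat c$ and $\hat e-\hat c$ exceed $\hat e/4$. Therefore $\frac1{24}\hat e\le\hat y\le\frac{23}{24}\hat e$ on $Z$.

Adding these inequalities over admissible summands, we find such a $y$ below every nonzero element of $G^+$. Fix $m$ with $(23/24)^m<1/2$. Starting from $b$ and repeating $m$ times, we get $y\in[0,b]$ with $24^{-m}\hat b\le\hat y\ll\hat b/2$ on $Z$. Take $x=b-y$ and $\kappa=24^{-m}$. •

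**LEMMA 4.5** *Let $b\in G^+$ and $f\in\operatorname{Aff}Z$ satisfy $0\ll f\ll\hat b$ on $Z$. Then $f$ is a uniform limit of functions $\hat c|Z$ with $c\in[0,b]$.*

*Proof.* For $\lambda>0$, consider two assertions.

$P(\lambda)$: for all $b\in G^+$ and $t\in[0,1]$, some $c\in[0,b]$ has $|\hat c-t\hat b|\le\lambda\hat b$ on $Z$.

$Q(\lambda)$: for all $b,f$ as in the statement, some $c\in[0,b]$ has $|\hat c-f|\le\lambda\hat b$ on $Z$.

First, $P(\lambda)$ implies $Q(\lambda+\epsilon)$ for every $\epsilon>0$. Given $b$ and $f$, take $F$ from Lemma 3.2 with $0\ll F\ll1$. By (F1), there are $z\in I_b$ and $m\ge1$ with $0\le z\le mb$ and $\|F-z^b/m\|<\epsilon$. Thus $|f-\hat z/m|\le\epsilon\hat b$ on $Z$. Pulling back $0\le z\le mb$ and separating the coordinates gives
$$b=\sum_i b^{(i)},\qquad \hat z/m=\sum_i t_i\,\widehat{b^{(i)}},\qquad b^{(i)}\in G^+,\quad t_i\in[0,1].$$
Apply $P(\lambda)$ to each pair $b^{(i)},t_i$ and add.

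Second, $Q(\lambda)$ implies $P((1-\kappa)\lambda)$. Using the symmetry $c\mapsto b-c$ and discarding trivial cases, we may assume that $b\ne0$ and $0<t\le1/2$. Take $x$ from Lemma 4.4. Then $0\ll t\hat b\ll\hat x$ on $Z$, so some $c\in[0,x]$ satisfies
$$|\hat c-t\hat b|\le\lambda\hat x\le(1-\kappa)\lambda\hat b\quad\text{on }Z.$$

Since $P(1)$ is trivial, iteration yields $Q(\lambda)$ for every $\lambda>0$. •

*Proof* (of Theorem 4.1). Assume (iii). Suppose first that $G$ has an atom. Every atom $e$ is admissible, and $I_e=\mathbb Ze$ by Riesz decomposition. So $G=\mathbb Ze+H$. It follows that $Z$ is a singleton $\{\tau\}$, that $\tau(G)=\delta\mathbb Z$ for some $\delta>0$, and that every atom has value $\delta$. By faithfulness and induction on $\tau(b)/\delta$, each $b\in G^+$ is a sum of atoms. The partial sums show that $\tau$ is good.

Now suppose that there are no atoms. Let $a\in G$ and $b\in G^+$ satisfy $0\ll\hat a\ll\hat b$ on $Z$. By Lemma 4.2, choose a nonzero $d\in[0,b]$ with
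$$\hat d\ll\hat a\ll\hat b-\hat d\quad\text{on }Z.$$
Call $v\in G^+$ *abelian* if no nonzero $w\in G^+$ satisfies $2w\le v$. We choose an admissible $e$ and an integer $k$ as follows.

If $[0,d]$ contains a nonzero abelian element, let $e$ be an admissible summand of it, and put $k=0$. Then $e$ is abelian, so in (3) we must have $w=0$. Hence $e''=c''=0$, and $0\le c\le e$.

Otherwise, there are nonzero $w_1,w_2\in G^+$ with $2w_1\le d$ and $2w_2\le w_1$. Let $e$ be an admissible summand of $w_2$, and put $k=1$. Here $3e\le d$.

In both cases $(k+\frac12)\hat e\le\hat d$, and every element $c$ produced by Lemma 4.3 for $e$ satisfies $c+ke\in[0,d]$. Fix $\theta$ as in that lemma.

The function $f=\hat a-(k+\frac12)\hat e$ satisfies $0\ll f\ll\hat b-\hat d$ on $Z$. By Lemma 4.5, some $c_0\in[0,b-d]$ has $|\hat c_0-f|\ll\theta\hat e$ on $Z$. Then Lemma 4.3 applies to $a'=a-c_0-ke$, and gives $c\in a'+H$. The element $c_0+(c+ke)$ lies in both $[0,b]$ and $a+H$. •

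For a single trace, no hypothesis remains.

**COROLLARY 4.6** *Let $\tau$ be any normalized trace on any dimension group with order unit. Then $\tau$ is good if and only if $\tau(I_b)=\tau(G)$ and $r(b)\le1$ for every $b\in G^+$ with $\tau(b)>0$. The bound $r(b)\le1$ may be replaced by $r(b)<3/2$.*

*Proof.* Necessity is Proposition 3.3. For sufficiency, let $J$ be the order ideal generated by $G^+\cap\ker\tau$. The induced trace $\bar\tau$ on the dimension group $G/J$ is faithful.

By Riesz decomposition, for $b\in G^+$ the quotient map sends $[0,b]$ onto $[0,\bar b]$, and $I_b$ onto $I_{\bar b}$. So it suffices to show that $\bar\tau$ is good, as in [BH, Lemma 4.4].

Every nonzero positive $\bar b$ lifts to some $b\in G^+$ with $\tau(b)>0$, and the condition on value groups passes to the quotient. Composition with the quotient map embeds $K_{\bar b}$ in $K_b$. By (F1), restriction along this embedding has dense range. After subtracting constants, we see that it carries $\{\tau_b\}^\vdash$ onto a dense subspace of $\{\bar\tau_{\bar b}\}^\vdash$. Hence $r(\bar b)\le r(b)$, and Theorem 4.1 applies. •

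On a Cantor set, one strict inequality replaces all the conditions on ideals. We use the following theorem of Melleray [M], which sharpens [IM]. Let $Z$ be a nonempty compact convex set of non-atomic probability measures of full support on a Cantor set. Suppose that, whenever clopen sets satisfy $\mu(A)<\mu(B)$ for all $\mu\in Z$, some clopen $A'\subseteq B$ has $\mu(A')=\mu(A)$ for all $\mu\in Z$. Then $Z$ is the set of invariant probability measures of a minimal homeomorphism.

**COROLLARY 4.7** *Let $Z$ be a nonempty compact convex set of probability measures of full support on a Cantor set $X$. The following are equivalent.*

*(a) $Z$ is the set of invariant probability measures of a minimal homeomorphism.*

*(b) $Z$ is good for $C(X,\mathbb Z)$.*

*(c) $Z$ is a lattice subsimplex, and for every $h\in C(X,\mathbb R)$ killed by $Z$ there is $g\in C(X,\mathbb Z)$ killed by $Z$ with $\|h-g\|_\infty<1$.*

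*Remark* The new part is (c). For a single measure, its lattice condition is automatic.

*Proof.* (a) $\Rightarrow$ (b). We use the standard tower argument, as in [GW]. Let $b\ge0$ and $0\ll\hat a\ll\hat b$ on $Z$. The sums of $a$ and of $b-a$ along all sufficiently long orbit segments are positive. Take a Kakutani–Rokhlin partition with towers at least that tall, and with $a,b$ constant on levels. In each tower, distribute the sum of $a$ among the levels in integer amounts between $0$ and $b$. The resulting function lies in $[0,b]$ and in $a+H$.

(b) $\Rightarrow$ (a). By Theorem 4.1, Lemma 4.4 applies. It splits each nonempty clopen set into two, each carrying at most the fraction $1-\kappa$ of its mass. So the measures in $Z$ are non-atomic, and Melleray's theorem applies.

(b) $\Rightarrow$ (c). Lemma 1.1 gives the lattice condition. If $h$ is integer-valued, take $g=h$. Otherwise there are $\eta>0$ and a nonempty clopen $V$ on which $\operatorname{dist}(h,\mathbb Z)>\eta$. Put $\epsilon=\eta\min_{\mu\in Z}\mu(V)$, and partition $X$ into clopen cells on which $h$ oscillates by less than $\epsilon$.

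On a cell where $h$ takes an integer value $n$, put $p=q=n$. Such cells miss $V$. On the other cells, put $p=\lfloor h\rfloor$ and $q=p+1$. Then $p\le q$ are continuous, and both are at distance less than $1$ from $h$.

Each of $h-p$ and $q-h$ exceeds $-\epsilon$ everywhere and exceeds $\eta$ on $V$. So $\mu(p)<0<\mu(q)$ for all $\mu\in Z$, and (1) supplies $g$.

(c) $\Rightarrow$ (b). Let $b\ge0$ and $0\ll\hat a\ll\hat b$ on $Z$, and let $B$ be the support of $b$. Then $\operatorname{Aff}K_b=C(B,\mathbb R)$, with $x^b=x/b$. Multiplying the function from Lemma 3.2 by $b$ and extending by zero gives $f\in C(X,\mathbb R)$ with $0\le f\le b$ and $\mu(f)=\mu(a)$ for all $\mu\in Z$.

Apply (c) to $h=f-a$. The integer-valued function $a+g$ is at distance less than $1$ from $f$, so it lies between $0$ and $b$. •

## 5 Three outlaws

These examples show that neither constant in Theorem 4.1 can be improved, and that faithfulness cannot be omitted.

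**EXAMPLE 2** *Good faithful traces with $r(u)$ arbitrarily close to $1$.*

Let $G=\mathbb Z^n$ with $n\ge2$ and $u=(1,\dots,1)$. The average of the coordinates is a good faithful trace. Consider $h=(1-\frac1n,-\frac1n,\dots,-\frac1n)$, which has norm $1-\frac1n$. A nonzero element of the kernel has a nonzero coordinate other than the first, so its distance from $h$ is at least $1-\frac1n$. Thus $r(u)\ge1-\frac1n$. •

**EXAMPLE 3** *A full non-atomic measure $\mu$ on a Cantor set $X$ that is not good, although for $G=C(X,\mathbb Z)$ every nonzero $b\in G^+$ satisfies $\mu(I_b)=\mu(G)$ and $r(b)\le3/2$.*

We construct $(X,\mu)$ as an inverse limit of finite sets of cells with positive masses. Begin with two cells, of masses $2/5$ and $3/5$. We shall ensure that no union of cells ever has mass $1/5$.

A *task* is a pair $(V,t)$, where $V$ is a nonempty union of current cells, $t$ is an integer combination of current masses, and $|t|<\mu(V)/3$. To *perform* it, split each cell $A\subseteq V$ into three cells with masses $m_{A,j}$, for $j\in\{-1,0,1\}$, subject to
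$$0<m_{A,j}<\frac{\mu(A)}2,\qquad\sum_jm_{A,j}=\mu(A),\qquad\sum_{A,j}j\,m_{A,j}=t.$$
The solutions form a relatively open subset $\Omega$ of the affine space defined by the equations. It is nonempty, since it contains $m_{A,j}=\mu(A)\left(\frac13+\frac{jt}{2\mu(V)}\right)$.

The mass of a union $B$ of cells of the new partition is an affine function on $\Omega$. Suppose that it is constant. Then, on the cells $(A,j)$, the indicator of $B$ is a linear combination of the constraints, so it has the form $\alpha_A+\gamma j$. An indicator takes only two values, so $\gamma=0$. Thus $B$ is a union of old cells, and its mass is not $1/5$.

We can therefore avoid the mass $1/5$ by choosing a point of $\Omega$ outside finitely many proper affine subspaces.

Each stage creates countably many tasks, and a task remains a task at later stages. Schedule the construction so that each is performed infinitely often. The task $(X,0)$ ensures that the limit is a Cantor set and that $\mu$ is non-atomic. The measure is full. It is not good, because $1/5\in\mu(G)$ is not the measure of a clopen set. By construction:

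(∗) if $V$ is nonempty and clopen, $t\in\mu(G)$, and $|t|<\mu(V)/3$, then $t$ is the integral of a continuous $\{-1,0,1\}$-valued function supported in $V$.

Let $b\in G^+$ have support $V\ne\emptyset$, so that $I_b=C(V,\mathbb Z)$. The dense group $\mu(G)$ is generated by its elements in any neighbourhood of zero. So (∗) gives $\mu(I_b)=\mu(G)$.

Since $b\ge\chi_V$, we have $r(b)\le r(\chi_V)$. Let $h\in C(V,\mathbb R)$ have integral zero, and let $\epsilon>0$. By Lemma 3.1, choose $p,q\in C(V,\mathbb Z)$ with
$$h-1-\epsilon\ll p\ll h\ll q\ll h+1+\epsilon.$$
Choose an integer $n$ and a nonempty clopen $W\subseteq V$ on which $|h-n|<\frac12+\epsilon$. Redefine $p$ and $q$ to equal $n$ on $W$. If $W$ is small enough, we still have $\mu(p)<0<\mu(q)$.

Pass from $p$ to $q$ by adding indicators of clopen sets of measure less than $\mu(W)/3$. At some step we reach $g_0$ with $p\le g_0\le q$ and $|\mu(g_0)|<\mu(W)/3$. By (∗), there is $g_1$, supported in $W$, with $|g_1|\le1$ and $\mu(g_1)=-\mu(g_0)$. Then $g_0+g_1$ has integral zero and lies within $\frac32+\epsilon$ of $h$. Hence $r(b)\le3/2$. •

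**EXAMPLE 4** *A segment $Z$ of traces that is a lattice subsimplex and satisfies $I_b+H=G$ and $r(b)\le1/2$ for every full $b$, but is not good.*

Let $L=\mathbb Q(\sqrt2)$, with conjugation $x\mapsto\bar x$. Recall that the pairs $(x,\bar x)$ are dense in $\mathbb R^2$. For each choice of sign, let $E_\pm=\mathbb Z\times L$. Declare a nonzero $(n,x)$ positive if
$$n>0,\ x>0\qquad\text{or}\qquad n=0,\ x>0,\ \pm\bar x>0.$$

These ordered groups are directed and unperforated. To verify interpolation, let $a_1,a_2\le b_1,b_2$. We may assume that no $a_i$ equals a $b_j$. Let $n$ be the larger first coordinate of the $a_i$. The requirement that $(n,x)$ lie strictly between the given elements confines $x$ to a nonempty open interval. Only those $a_i,b_j$ with first coordinate $n$ constrain $\bar x$, and they also leave a nonempty open interval. Density supplies $x$. So $E_\pm$ are dimension groups.

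A trace on $E_\pm$ has the form $\alpha n+\psi(x)$, where $\psi$ is additive and $\alpha+\psi(x)\ge0$ for all $x>0$. Rational scaling gives $\alpha\ge0$ and $\psi(x)\ge0$ for $x>0$, so $\psi$ is a nonnegative multiple of $x$. Thus the pure traces are the coordinates $n$ and $x$. The only proper nonzero order ideal is $D_\pm=\{0\}\times L$, whose pure traces are $x$ and $\pm\bar x$.

Put $G=E_+\oplus E_-$ with the direct sum ordering. Let $Z$ be the segment joining the normalizations of $n_1+n_2$ and $x_1+x_2$. These traces are disjoint, so $Z$ is a lattice subsimplex. Its kernel is
$$H=\{((n,x),(-n,-x)):n\in\mathbb Z,\ x\in L\}.$$

If $b$ is full, then $I_b$ contains one of the two summands, so $I_b+H=G$. Up to interchanging the summands, there are three cases.

- If $I_b=E_+\oplus0$, then $Z_b^\vdash=0$, so $r(b)=0$.
- If $I_b=E_+\oplus D_-$, an element of $Z_b^\vdash$ is determined by its values at $x_2$ and $-\bar x_2$. Density of the pairs $(x,\bar x)$ gives $r(b)=0$.
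- If $I_b=G$, an element of $Z_b^\vdash$ is determined by its values at $n_1$ and $x_1$. Rounding the first to the nearest integer and approximating the second in $L$ gives $r(b)\le1/2$.

Now take
$$a=((1,1),(0,0)),\qquad b=((1,\sqrt2),(1,2)).$$
Then $0\ll\hat a\ll\hat b$ on $Z$. Suppose that $c=((n_1,x_1),(n_2,x_2))$ lies in both $[0,b]$ and $a+H$. We have $\bar x_1+\bar x_2=1$, and $(n_1,n_2)$ is $(1,0)$ or $(0,1)$.

In the first case, $b-c\ge0$ gives $\bar x_1\le-\sqrt2$, and $c\ge0$ gives $\bar x_2\le0$. In the second case, $c\ge0$ gives $\bar x_1\ge0$, and $b-c\ge0$ gives $\bar x_2\ge2$. Both contradict $\bar x_1+\bar x_2=1$, so $Z$ is not good. •
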